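\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Mb}{\overline{M}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\TeV}{\,{\rm TeV}}

\begin{document}

\begin{center}
{\large\bf Indirect Determination of $M_A$ in the MSSM\\[2mm]
without Measuring the Squark Sector}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The branching ratios of the light MSSM Higgs boson determine $M_A$ only if a
stop correction proportional to $\mu\tan\beta$ is under control. We show that
the measured Higgs mass provides this control. The correction is governed by
the derivative of $m_h^2$ with respect to the stop mixing parameter $X_t$. We
bound this derivative analytically at one-loop order, for arbitrary $X_t$ and
arbitrary stop masses above 500~GeV. In the gaugeless limit the bound is
sharp. If the remaining corrections raise $m_h$ by at most 4~GeV, this stop
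term shifts the extracted $M_A$ by at most about
$10\%\,(2.4\%)\times|\mu|/{\rm TeV}$ for $\tan\beta\le10\,(5)$. With the
SPS~1a values of $\mu$ and $\tan\beta$ as upper limits, a 1.5\% measurement
of ${\rm BR}(h\to\tau^+\tau^-)/{\rm BR}(h\to WW^*)$ and an estimate of the
other theory errors, the precision is 8\% (12\%) at $M_A=600$ (800)~GeV. No
squark or gluino needs to be observed.
\end{abstract}

\section{Introduction}

The heavy Higgs bosons of the Minimal Supersymmetric Standard Model (MSSM)
may escape detection at the Large Hadron Collider (LHC) and still change the
couplings of the light state $h$ by an amount visible at an $e^+e^-$ Higgs
factory. The change falls like $1/M_A^2$, so it can be used to measure the
mass of the CP-odd Higgs boson. Its coefficient, however, depends on the
superpartners through radiative corrections.

Desch, Gross, Heinemeyer, Weiglein and \v{Z}ivkovi\'c~\cite{DGHWZ} quantified
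this dependence in the SPS~1a scenario. From a 1.5\% measurement of a ratio
of branching ratios they obtained $M_A$ to 20\% (30\%) at $M_A=600$
(800)~GeV. They assumed that the masses of the lighter stop, both sbottoms
and the gluino are known to 2--8~GeV, and that the stop mixing angle is
constrained as well. The LHC has since found $m_h\simeq125$~GeV and no
coloured superpartner, so this input may well not become available.

Later studies either fix the spectrum in benchmark scenarios~\cite{Bahl} or
sample it numerically within finite
ranges~\cite{Endo,Bae,Arbey,Maayergi}. The 19-parameter scan of
Ref.~\cite{Arbey} reconstructs $M_A$ from the distribution of the sampled
points and finds a sensitivity up to about 1.2~TeV.
Refs.~\cite{Endo,Maayergi} identify regions where the deviations are strongly
enhanced. Such studies do not give an error on $M_A$ that is valid for every
stop sector.

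On the analytic side, it has long been known that the leading stop correction
can be eliminated in favour of $m_h$~\cite{KOT}. This is the basis of the
hMSSM~\cite{hMSSM}. What remains is a term proportional to $\mu\tan\beta$,
which for a common stop mass $M_S$ has the form
$\mu\tan\beta\,X_t(1-X_t^2/6M_S^2)/M_S^2$~\cite{CHLM,CHLSW,WZ}. It can be
large enough to cancel the whole deviation. In the hMSSM it is neglected, on
the assumption that $\mu X_t/M_S^2$ is small, see Ref.~\cite{LW}.

Here we replace that assumption by a bound. The remaining term measures the
slope of $m_h^2$ as a function of $X_t$, and it vanishes at maximal mixing.
Away from maximal mixing, the stop masses needed for $m_h=125$~GeV rise
steeply~\cite{Draper}. We show that this rise outweighs the growth of the
slope for all mixings and all mass ratios, and we compute the resulting
maximum. To our knowledge no such bound has been given before. It uses no
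restriction on $X_t$, no upper limit on the stop masses and no condition on
the stability of the vacuum. Its application to $M_A$ needs upper limits on
$|\mu|$ and $\tan\beta$.

The bound is derived in Section~2. In Section~3 we use it to determine $M_A$,
and we comment on the determination of the sign of $A_t$ proposed in
Ref.~\cite{DGHWZ}. We conclude in Section~4. The Appendix proves the
inequalities for the loop functions and lists the numerical input.

\section{Scenario where the scalar top sector is unknown}

We consider the MSSM with real, flavour-diagonal parameters and
$\tan\beta\ge3$. Terms suppressed by $v^2$ over the square of a superpartner
mass are neglected, where $v=246.2$~GeV. Our observable is
\begin{equation}
r_\tau\equiv
\frac{[{\rm BR}(h\to\tau^+\tau^-)/{\rm BR}(h\to WW^*)]_{\rm MSSM}}
     {[{\rm BR}(h\to\tau^+\tau^-)/{\rm BR}(h\to WW^*)]_{\rm SM}}
\equiv(1+\delta)^2 ,
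\end{equation}
where SM denotes the Standard Model. It differs from the ratio of
Ref.~\cite{DGHWZ} by the replacement $b\to\tau$, which removes the
sbottom--gluino correction to the Yukawa coupling.

We first put the known relation between $\delta$ and
$M_A$~\cite{CHLM,CHLSW} into the form that we need. Write
$H_u^0=\phi\sin\theta/\sqrt2$ and $H_d^0=\phi\cos\theta/\sqrt2$. The
effective potential $V(\phi,\theta)$ is stationary at $\phi=v$,
$\theta=\beta$. Let $D=\phi\,\partial_\phi$ and $W=(D-2)V/v^2$, so that the
quadratic terms of $V$ drop out of $W$. By stationarity, the CP-even mass
matrix in the basis $(d\phi,\,v\,d\theta)$ has the entries
\begin{equation}
{\cal M}_{11}=DW,\qquad {\cal M}_{12}=\partial_\theta W .
\end{equation}
Its light eigenvector is proportional to
$(1,-{\cal M}_{12}/({\cal M}_{22}-m_h^2))$. The $W$~mass is proportional to
$\phi$. The $\tau$ mass is proportional to
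$\phi(\cos\theta+\Delta_\tau\cot\beta\sin\theta)$, where $\Delta_\tau$ is the
usual electroweak threshold correction. In the decoupling region we may set
${\cal M}_{11}=m_h^2$ and ${\cal M}_{22}=M_A^2$ and drop
$\Delta_\tau\cot^2\beta$. This affects $M_A$ by less than 1\% in our
applications, and it gives
\begin{equation}
\delta=\frac{N}{(1+\Delta_\tau)(M_A^2-m_h^2)},\qquad
N\equiv{\cal M}_{12}\tan\beta=m_h^2+(\tan\beta\,\partial_\theta-D)W .
\label{eq:delta}
\end{equation}

The operator in the last term gives zero on every function of
$\phi\sin\theta$. Corrections to the potential that depend only on $H_u$ are
therefore absorbed in $m_h$, whatever their loop order. A quartic term
$\lambda(\theta)\phi^4/8$ contributes
$v^2[\frac14\tan\beta\,\lambda'(\beta)-\lambda(\beta)]$. For the tree-level
coupling, $\lambda v^2=M_Z^2\cos^22\theta$, this equals $-M_Z^2\cos2\beta$.

The one-loop stop contribution to $\lambda(\theta)$ is the threshold
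correction to the SM quartic coupling with $\beta$ replaced by $\theta$ (this
observation is also used in Refs.~\cite{LW,BS}). It depends on $\mu$ only
through $X_t(\theta)=A_t-\mu\cot\theta$. Since
$\frac14\tan\beta\,X_t'(\beta)=\mu/(2\sin2\beta)$, we obtain
\begin{equation}
N=N_0+\epsilon+E,\qquad N_0=m_h^2-M_Z^2\cos2\beta,\qquad
\epsilon=\frac{\mu\,S}{2\sin2\beta},\qquad
S\equiv\frac{\partial m_h^2}{\partial X_t}.
\label{eq:sumrule}
\end{equation}
Here $S$ is the derivative of the one-loop prediction for $m_h^2$. The term
$\epsilon$ contains all one-loop stop corrections that are enhanced by
$\tan\beta$. The remainder $E$ collects the other corrections and is
discussed in Section~3.

Our task is to bound $S$. We use the following information:
\begin{itemize}
\item $m_h=125.2$~GeV, $m_t=172.4$~GeV\\
Together with the other SM input, these fix the running SM couplings
$\lambda$, $y_t$, $g$ and $g'$ at any scale $Q$~\cite{AHS}. We normalise the
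SM potential as $\frac12\lambda|H|^4$. The running resums the logarithms of
the stop masses in $m_h$.

\item $m_1\equiv\min(m_L,m_R)\ge m_{\min}=500$~GeV\\
Here $m_L$ and $m_R$ are the soft stop masses. Nothing else is assumed about
$m_L$, $m_R$ or $X_t$.

\item $R\le R_{\max}=1000\GeV^2$\\
The quantity $R$, defined below eq.~(\ref{eq:square}), is the part of the
threshold correction to $m_h^2$ beyond the one-loop stop terms of order
$y_t^4$ and $y_t^2g^2$. The limit corresponds to a shift of $+4$~GeV in
$m_h$. For orientation, charginos and neutralinos at 200~GeV give about
$500\GeV^2$ at $Q=2$~TeV, and the two-loop QCD term gives about $250\GeV^2$
for a degenerate spectrum near maximal mixing~\cite{BGSS}. The error of $m_t$
amounts to about $200\GeV^2$. The limit is an assumption, but only a
one-sided one: negative contributions of any size are allowed.
\end{itemize}

The matching condition is given in eqs.~(8) and (10) of Ref.~\cite{BGSS}.
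With $c=|\cos2\beta|$ and $\tilde X=X_t^2/(m_Lm_R)$ it reads
\begin{equation}
\lambda v^2=\tfrac14(g^2+g'^2)v^2c^2+KF+R_0,\qquad
K=\frac{3y_t^4v^2}{8\pi^2},
\label{eq:match}
\end{equation}
where all couplings are taken at the scale $Q$, $R_0$ denotes the terms not
shown, and
\begin{align}
F={}&(1-\eta_L)\ln\frac{m_L}{Q}+(1-\eta_R)\ln\frac{m_R}{Q}
+\tilde X\tilde F_1-\frac{\tilde X^2}{12}\tilde F_2\nonumber\\
&-\frac{c\,\tilde X}{8y_t^2}
\Big[g'^2\tilde F_3+g^2\tilde F_4+\frac c3(g^2+g'^2)\tilde F_5\Big],\\
\eta_L={}&\frac{c\,(3g^2-g'^2)}{6y_t^2},\qquad
\eta_R=\frac{2c\,g'^2}{3y_t^2}.\nonumber
\end{align}
Both $\eta_L$ and $\eta_R$ are positive. Their sum $\eta$ is about 0.4 at the
TeV scale and stays below 2 up to the Planck scale. The slope is
$S=K\,\partial F/\partial X_t$.

All five loop functions can be expressed through
\begin{equation}
w=\ln\frac{m_L}{m_R},\qquad \ell(w)=\coth w-\frac1w,\qquad
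n(w)=\frac{w}{\ell(w)} .
\end{equation}
Substituting $m_L/m_R=e^w$ in their definitions~\cite{BGSS} gives
\begin{gather}
\tilde F_1=\frac{w}{\sinh w},\qquad \tilde F_2=\frac3n\tilde F_1^2,\qquad
\tilde F_3=(1+\tfrac53\ell)\tilde F_1,\nonumber\\
\tilde F_4=(1-\ell)\tilde F_1,\qquad
\tilde F_5=\frac{3(2-\ell n')}{2n}\tilde F_1,
\end{gather}
with $n'=dn/dw$. We choose $Q=\Mb$, where $\Mb^2$ is the logarithmic mean of
the squared masses, and measure the mixing in the same unit,
\begin{equation}
\Mb^2=\frac{m_L^2-m_R^2}{\ln(m_L^2/m_R^2)}=\frac{m_Lm_R}{\tilde F_1},\qquad
\xi=\frac{X_t}{\Mb}.
\end{equation}
Then $\ln(m_{L,R}/\Mb)=\frac12\ln\tilde F_1\pm\frac12w$ and
$\tilde X\tilde F_1=\xi^2$, so that
\begin{align}
F&=\Big(1-\frac\eta2\Big)\ln\tilde F_1-\frac{\eta_L-\eta_R}{2}\,w
+(1-p)\,\xi^2-\frac{\xi^4}{4n},\\
p&=\frac{\eta_L(1-\ell)+\eta_R(1+\ell)}{4}+\frac{\eta c\,(2-\ell n')}{8n}.
\nonumber
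\end{align}

We now complete the square in $\xi^2$. Because $n\ell=w$, the terms of first
order in $\eta_L-\eta_R$ cancel, leaving
\begin{gather}
F=F_0+\Big(1-\frac\eta2\Big)\gamma+\frac{\eta c}{4}\,\ell n'+np^2-u^2,
\label{eq:square}\\
F_0=3-\frac\eta2(3+c),\qquad \gamma=n-3+\ln\tilde F_1,\qquad
u=\frac{\xi^2-2n(1-p)}{2\sqrt n}.\nonumber
\end{gather}
The variable $u$ measures the distance from maximal mixing. The product
$Knp^2$ is of fourth order in the gauge couplings and independent of $y_t$
(about $55\GeV^2$ for $m_L=m_R$). We count it with the other electroweak
terms and define $R=R_0+Knp^2$.

In the Appendix we prove that, for every mass ratio,
\begin{equation}
n\ge3,\qquad 0\le\ell n'\le1,\qquad
\gamma\le\frac29\ln\frac{\Mb}{m_1},\qquad
\frac12\ell n'\le\frac29\ln\frac{\Mb}{m_1}.
\label{eq:ineq}
\end{equation}
The quantities $\gamma$ and $\frac12\ell n'$ enter eq.~(\ref{eq:square}) with
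non-negative weights whose sum is at most one. The matching condition
therefore implies $Ku^2\le G(\Mb)$, where
\begin{equation}
G(Q)\equiv\tfrac14(g^2+g'^2)v^2c^2
+K\Big(F_0+\frac29\ln\frac{Q}{m_{\min}}\Big)+R_{\max}-\lambda v^2 .
\label{eq:G}
\end{equation}
Apart from $\tan\beta$ and the two limits, this function contains only SM
couplings.

Differentiating eq.~(\ref{eq:square}) gives $S=-2Ku\,\xi/(\sqrt n\,\Mb)$.
From $|\ell|<1$ and eq.~(\ref{eq:ineq}) we have $p\ge0$, and hence
$\xi^2\le2n(1+|u|/\sqrt3)$. Thus
\begin{equation}
|S|\le\frac{2\sqrt2\,K}{\Mb}\,|u|\Big(1+\frac{|u|}{\sqrt3}\Big)^{1/2},
\qquad u^2\le\frac{G(\Mb)}{K(\Mb)} .
\label{eq:pointwise}
\end{equation}
The three stop parameters have been reduced to the single scale $\Mb$.

To eliminate this scale too, let $M_*$ be the zero of $G$ and let
$K_*=K(M_*)$. For $m_{\min}\le Q<M_*$ the function $G$ is negative, so that
necessarily $\Mb\ge M_*$. For $Q\ge M_*$ the SM running gives $K\le K_*$ and
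$dG/d\ln Q\le bK_*$, with a constant $b$ specified below. Write
$\Mb=M_*e^{z^2/b}$ with $z\ge0$. Then $Ku^2\le K_*z^2$. At fixed $Ku^2$ the
bound in eq.~(\ref{eq:pointwise}) increases with $K$, so we may replace $K$
by $K_*$ and $|u|$ by $z$. This yields our main result,
\begin{equation}
\left|\frac{\partial m_h^2}{\partial X_t}\right|\le C(b)\,\frac{K_*}{M_*},
\qquad
C(b)=2\sqrt2\,\max_{z\ge0}\;z\Big(1+\frac{z}{\sqrt3}\Big)^{1/2}e^{-z^2/b},
\label{eq:main}
\end{equation}
for all $X_t$ and all $m_L,m_R\ge m_{\min}$ that reproduce the observed
$m_h$. The logarithm of the function to be maximised is concave. Its maximum
lies at the unique solution of $1/z+1/(2z+2\sqrt3)=2z/b$.

At pure one-loop ${\cal O}(y_t^4)$, i.e.\ for $g=g'=R=0$ and constant $K$,
the result has a closed form. Let $M_0$ be the mass for which degenerate,
maximally mixed stops give the observed $m_h$, and take $m_{\min}=m_1$. Then
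$G=2K\ln(Q/M_0)+\frac29K\ln(Q/m_1)$. Hence $b=20/9$, the maximum is at
$z=2/\sqrt3$, and
\begin{equation}
\left|\frac{\partial m_h^2}{\partial X_t}\right|\le
\frac{4\sqrt{10}}{3}\,e^{-3/5}\,\frac{K}{M_0^{9/10}\,m_1^{1/10}} .
\label{eq:sharp}
\end{equation}
Equality holds for $m_L=m_R=e^{2/3}M_0$ and $X_t^2=10\,m_L^2$, so the
constant is the best possible.

With the gauge couplings and the running included, $G$ is tabulated in the
Appendix. One can take $b=1.1$, for which $z=0.80$ and $C=1.53$. The
resulting limits are shown in Table~\ref{tab:S}. Raising $R_{\max}$ by
$100\GeV^2$ weakens them by about 10\%, while $R_{\max}=0$ would strengthen
them by a factor of more than 2.5.

\begin{table}[htb]
\begin{center}
\begin{tabular}{ccccc}
\hline
$\tan\beta$ & $M_*$ [TeV] & $K_*$ [GeV$^2$] & $|S|$ [GeV] & $|\epsilon|/N_0$\\
\hline
$\le5$  & 2.0 & 1060 & $\le0.85$ & $\le0.048\,|\mu|/{\rm TeV}$\\
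$\le10$ & 1.0 & 1200 & $\le1.9$  & $\le0.20\,|\mu|/{\rm TeV}$\\
$>10$   & 0.8 & 1250 & $\le2.5$  & $\le0.027\,|\mu|\tan\beta/{\rm TeV}$\\
\hline
\end{tabular}
\caption{Limits on the slope $S$ and on the stop term $\epsilon$ from
eq.~(\ref{eq:main}). In each row $M_*$ and $K_*$ refer to the largest
$\tan\beta$.}
\label{tab:S}
\end{center}
\end{table}

These limits are not far from optimal either. For $\tan\beta=10$ and
$R=R_{\max}$, the point $m_L=m_R=2$~TeV, $X_t=5.5$~TeV satisfies
eq.~(\ref{eq:match}) and has $|S|=1.2$~GeV.

\section{Constraints on $M_A$ from LHC and Higgs factory data}

We now assume that only one Higgs boson has been observed and that
$\delta>0$ has been measured. Eqs.~(\ref{eq:delta}), (\ref{eq:sumrule}) and
(\ref{eq:main}) confine $M_A$ to the interval
\begin{equation}
\left|M_A^2-m_h^2-\frac{N_0+E}{(1+\Delta_\tau)\,\delta}\right|\le
\frac{C(b)\,K_*\,|\mu|}{2M_*\sin2\beta\,(1+\Delta_\tau)\,\delta}.
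\label{eq:MA}
\end{equation}
To first order the stop term changes $M_A$ by a fraction $|\epsilon|/2N_0$ or
less. This is at most $10\%\times|\mu|/{\rm TeV}$ for $\tan\beta\le10$, and
at most $2.4\%\times|\mu|/{\rm TeV}$ for $\tan\beta\le5$. In particular,
$\epsilon$ cannot cancel $N_0$, as it does in the alignment scenarios of
Ref.~\cite{CHLSW}, unless $|\mu|\tan\beta>37$~TeV.

Some information on $\mu$ is unavoidable under our assumptions, since at
fixed $X_t$ the term $\epsilon$ is linear in $\mu$ while $F$ does not depend
on it. An upper limit would follow from the observation of higgsino-like
charginos. A limit on $\tan\beta$ can come from the chargino sector or from
the absence of $H/A\to\tau^+\tau^-$ at the LHC. In a benchmark with heavy
superpartners, that search already excludes $\tan\beta>8$ at
$M_A=1$~TeV~\cite{ATLAS}. To compare with Ref.~\cite{DGHWZ} we use the SPS~1a
values as upper limits, $|\mu|\le352$~GeV and $\tan\beta\le10$. This gives
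$|\epsilon|\le0.071\,N_0$, with $N_0=2.38\times10^4\GeV^2$ at $\tan\beta=10$.

A total error also requires $E$ and $\Delta_\tau$. Unlike the limit on
$\epsilon$, the following figures are estimates.
\begin{itemize}
\item Top and stop loops of order $y_t^2g^2$\\
These rescale $|H_u|^2$ in the $D$-term $(|H_u|^2-|H_d|^2)^2$. At large
$\tan\beta$ they therefore add to $E$ half of what they add to $m_h^2$. For
$m_L=m_R$ this is approximately
$-\frac{3y_t^2}{8\pi^2}M_Z^2\,[\ln(\Mb/m_t)+\xi^2/3]$. The mixing is limited
by eq.~(\ref{eq:pointwise}), and for $\Mb\le10$~TeV the term lies between
about $-3\%$ and $-7\%$ of $N_0$. Its mean can be included in the central
value.

\item Electroweak loops\\
Charginos and neutralinos give a term of size $70\tan\beta\GeV^2$ for
$M_1=M_2=\pm\mu$, as follows from eq.~(11) of Ref.~\cite{BGSS}. This is 3\%
of $N_0$ at $\tan\beta=10$. The other electroweak terms are of order 1\% per
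unit of logarithm.

\item Vertex correction\\
The dominant wino--higgsino loop~\cite{Endo} gives
$|\Delta_\tau|\le3g^2\tan\beta/(32\pi^2)$, which is 4\% at $\tan\beta=10$. It
is much smaller for heavy sleptons.

\item Further terms\\
Sbottom and stau loops are negligible at $\tan\beta\le10$ unless their mixing
is extreme. We expect two-loop corrections to change $\epsilon$ by 10--20\%
of its value.
\end{itemize}
We assign a combined uncertainty of $\pm10\%$ of $N_0$ to these effects. Much
of it becomes calculable once the chargino and slepton masses are known.

For the experimental error we take $\Delta r_\tau/r_\tau=1.5\%$, the accuracy
assumed for the corresponding ratio in Ref.~\cite{DGHWZ}. It matches the
FCC-ee projections of 0.9\% for $\tau^+\tau^-$ and 1.2\% for $WW^*$ with
5~ab$^{-1}$ at 240~GeV~\cite{FCC}. We also consider 1\%, which corresponds to
a little more than twice that luminosity. Linear error propagation in
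eq.~(\ref{eq:delta}) gives
\begin{equation}
\frac{\Delta M_A}{M_A}=\frac12\Big(1-\frac{m_h^2}{M_A^2}\Big)
\left[\frac{\Delta N}{N_0}
-\frac{1+\delta}{2\delta}\,\frac{\Delta r_\tau}{r_\tau}\right],
\end{equation}
which is evaluated in Table~\ref{tab:MA}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{cccccccc}
\hline
 & & & & \multicolumn{2}{c}{$\Delta r_\tau/r_\tau=1.5\%$}
 & \multicolumn{2}{c}{$\Delta r_\tau/r_\tau=1\%$}\\
$M_A$ [GeV] & $\delta$ & stop term & other & exp. & total & exp. & total\\
\hline
600  & 0.069 & $\le3.4$ & 4.8 & 5.5  & 8 (14)  & 3.7  & 7 (12)\\
800  & 0.038 & $\le3.5$ & 4.9 & 10.0 & 12 (18) & 6.6  & 9 (15)\\
1000 & 0.024 & $\le3.5$ & 4.9 & 15.6 & 17 (24) & 10.4 & 12 (19)\\
\hline
\end{tabular}
\caption{Contributions to $\Delta M_A/M_A$ in percent for $|\mu|\le352$~GeV,
evaluated at $\tan\beta=10$ and $N=N_0$. The stop term is a bound, ``other''
is an estimate, and the experimental error is at $1\sigma$. The totals are
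sums in quadrature, with linear sums in parentheses.}
\label{tab:MA}
\end{center}
\end{table}

With a 1.5\% measurement the precision is 8\% (12\%) at $M_A=600$ (800)~GeV.
Even the linear sums are smaller than the 20\% (30\%) of Ref.~\cite{DGHWZ},
although none of the squark and gluino measurements assumed there is used.
The two scenarios differ, since the observed $m_h$ rules out the light stop
sector of SPS~1a. The bound turns this fact into a limit on the error. The
two lower masses are listed mainly for comparison, as direct searches already
constrain them strongly. At $M_A=1$~TeV the stop term is at most one third of
the experimental error, so measuring the stop masses and mixing would hardly
improve the result.

The bound also applies when the heavy Higgs bosons are seen at the LHC.
Eq.~(\ref{eq:MA}) is then a test of the MSSM that needs no squark masses.
Ref.~\cite{DGHWZ} proposed to extract the sign of $A_t$ from the branching
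ratios in this situation. Reversing the sign of $X_t$ leaves $F$ unchanged
and reverses $\epsilon$. For $\tan\beta>10$ and $M_A\gg m_h$, the two
solutions therefore differ through this term by
\begin{equation}
\frac{\Delta r_\tau}{r_\tau}\simeq\frac{4|\epsilon|}{M_A^2}\lesssim
0.25\%\times\frac{|\mu|\tan\beta}{\rm TeV}\Big(\frac{\rm TeV}{M_A}\Big)^2 .
\end{equation}
For the SPS~1b value $\mu\tan\beta=15$~TeV and $M_A=2$~TeV this is below 1\%.
The $\tau$ channel then cannot resolve the sign at the accuracies considered
here, whatever the stop masses are. The $b\bar b$ channel has an additional
dependence on $A_t$ through its vertex correction, which we have not bounded.

\section{Conclusions}

We have shown that the observed Higgs mass limits the slope
$\partial m_h^2/\partial X_t$ over the whole stop parameter space. The limit,
eq.~(\ref{eq:main}), holds for the one-loop stop terms of order $y_t^4$ and
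$y_t^2g^2$, given a lower limit on the stop masses and an upper limit on the
other contributions to $m_h$. Its gaugeless form, eq.~(\ref{eq:sharp}), is
sharp.

This slope controls the $\tan\beta$-enhanced stop correction to the couplings
of the light Higgs boson. Upper limits on $|\mu|$ and $\tan\beta$ can
therefore replace the measurement of the coloured spectrum in the indirect
determination of $M_A$. For $|\mu|\lesssim350$~GeV and $\tan\beta\le10$ the
correction shifts $M_A$ by at most 3.5\%. Including an estimate of the other
theory errors, a 1.5\% measurement of $r_\tau$ gives $M_A$ to 8\% (12\%) at
600 (800)~GeV, and a 1\% measurement gives 12\% at 1~TeV. For
$|\mu|\tan\beta$ of several tens of TeV the bound no longer constrains $M_A$
usefully.

\section*{Appendix}

We first prove eq.~(\ref{eq:ineq}). All quantities in it are even and
continuous in $w$, so let $w>0$. Then $0<\ell<1$. From
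$\ell'=1-\ell^2-2\ell/w$ and the series of $\coth w$ we find
\begin{equation}
w\,n'=w^2-n(n-3),\qquad n=3+\tfrac15w^2+{\cal O}(w^4).
\end{equation}
We claim that
\begin{equation}
\ell<n'<\tfrac54\,\ell,\qquad n'<1 .
\label{eq:nprime}
\end{equation}
For a constant $\kappa$ define
\begin{equation}
\psi_\kappa=wn(\kappa\ell-n')=n^2(n-3)-w^2(n-\kappa)
=(\kappa-\tfrac65)w^2+{\cal O}(w^4).
\end{equation}
At a zero of $\psi_\kappa$ we have $n'=\kappa w/n$ and
$w^2=n^2(n-3)/(n-\kappa)$, and therefore
\begin{align}
\psi_\kappa'&=(3n^2-6n-w^2)\,n'-2w(n-\kappa)\nonumber\\
&=\frac{w}{n-\kappa}\big[2(\kappa-1)n^2-\kappa(3\kappa-1)n+4\kappa^2\big].
\end{align}

The function $\psi_1$ is negative for small $w$. Up to its first zero $n$
increases, so $n>3$ there, and the bracket equals $4-2n<0$. But a function
that reaches zero from below cannot have a negative derivative at that point.
Hence $\psi_1<0$ throughout, which gives $n'>\ell$ and $n>3$.

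The function $\psi_{5/4}$ is positive for small $w$. Its bracket is
$(8n^2-55n+100)/16$, which is positive because $55^2<3200$. So it has no
first zero either, and $n'<\frac54\ell$.

Finally, $\chi=w(1-n')=n(n-3)+w-w^2$ is positive for small $w$. At a zero we
have $n'=1$ and $(n-\frac32)^2=(w-\frac12)^2+2$. The latter implies $n>w+1$,
so that $\chi'=2(n-1-w)>0$. Thus $\chi$ has no first zero, and
eq.~(\ref{eq:nprime}) is proved. The first two statements of
eq.~(\ref{eq:ineq}) follow.

For the other two, let
$\Lambda=\ln(\Mb/m_1)=\frac12w+\frac12\ln(\sinh w/w)$. Both $\Lambda$ and
$\gamma$ vanish at $w=0$, and $\Lambda'=\frac12(1+\ell)$. Treating
$\ell\le\frac45$ and $\ell\ge\frac45$ separately, we obtain
\begin{equation}
\gamma'=n'-\ell\le\min\big(\tfrac14\ell,\,1-\ell\big)\le\tfrac19(1+\ell)
=\tfrac29\Lambda' .
\end{equation}
Hence $\gamma\le\frac29\Lambda$. Moreover, integrating $nn'>w$ gives
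$n^2>9+w^2\ge6w$. Therefore $\ell^2\le w/6\le\Lambda/3$, and
$\frac12\ell n'\le\frac58\ell^2\le\frac5{24}\Lambda\le\frac29\Lambda$. This
completes the proof.

Our numerical values start from the $\overline{\rm MS}$ couplings of
Ref.~\cite{AHS} at $Q=M_Z$. In our normalisation they are $\lambda=0.2793$,
$y_t=0.967$, $g^2=0.4237$, $g'^2=0.1276$ and $g_3=1.212$. We evolved them by
a few steps of elementary quadrature of the two-loop SM renormalisation group
equations~\cite{Buttazzo}. We estimate the resulting error in $G$ at
$50\GeV^2$, well below that due to $m_t$. For $c=1$ the results are as
follows, with the last three rows in GeV$^2$.
\begin{center}
\begin{tabular}{lcccccc}
\hline
$Q$ [TeV]   & 0.5    & 0.8    & 1      & 2      & 3      & 10\\
\hline
$\lambda$   & 0.2148 & 0.2004 & 0.1940 & 0.1755 & 0.1657 & 0.1396\\
$y_t$       & 0.879  & 0.859  & 0.850  & 0.824  & 0.809  & 0.771\\
$g^2+g'^2$  & 0.542  & 0.540  & 0.539  & 0.536  & 0.534  & 0.528\\
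$K$         & 1376   & 1254   & 1202   & 1060   & 988    & 814\\
$G$         & $-640$ & 10     & 300    & 1140   & 1600   & 2800\\
$dG/d\ln Q$ & 1430   & 1330   & 1280   & 1160   & 1090   & 920\\
\hline
\end{tabular}
\end{center}
At higher scales $K$ and $dG/d\ln Q$ stay below their values at 10~TeV. A
finite $\tan\beta$ lowers $G$ by about $7600\,\sin^22\beta\GeV^2$, i.e.\ by
$300\GeV^2$ for $\tan\beta=10$ and by $1120\GeV^2$ for $\tan\beta=5$, with a
negligible change of the slope. This gives the values of $M_*$ and $K_*$ in
Table~\ref{tab:S} and shows that $b=1.1$ is admissible in all three cases.

\end{document}
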